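\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\theoremstyle{remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Xset}{\mathcal{X}}
\newcommand{\Yset}{\mathcal{Y}}
\newcommand{\Sset}{\mathcal{S}}
\newcommand{\Uset}{\mathcal{U}}
\newcommand{\Pin}{\mathcal{P}_{\Omega}}
\newcommand{\opC}{\mathbb{C}}
\newcommand{\inC}{\mathsf{C}}
\newcommand{\dM}{\mathsf{M}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\tbx}{\tilde{\mathbf{x}}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\cA}{\bar{A}}

\title{The Capacity Region of the Arbitrarily Varying MAC:\\ A Short Proof and a Correction}
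\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the deterministic code capacity theorem for the arbitrarily varying multiple access channel (AVMAC) under input and state constraints. The minimax theorem turns non-symmetrizability into an additive test between two codewords, and a single moment estimate yields codebooks that are good against every state sequence. The method of types is not used.
Three examples show that the characterization stated by Pereg and Steinberg must be corrected, on the coordinate axes and in its threshold condition. We prove the corrected characterization. It includes the cases, with and without constraints, in which only one user has positive capacity.
\end{abstract}

\section{Introduction}
In the arbitrarily varying multiple access channel (AVMAC), two users transmit to one receiver, while a jammer who knows the code but not the messages selects the channel states. Jahn \cite{Jahn} found the capacity region when each encoder shares an independent key with the decoder, and proved that without keys the region either stays the same or has no interior. Gubner \cite{Gubner} identified three symmetrizability conditions that force the second alternative. Ahlswede and Cai \cite{AC} showed that there is no other obstruction. As Wiese and Boche \cite{WB} observed, this leaves the region undetermined when only one user can communicate.

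Under a state constraint, it also matters how much the jammer has to pay for symmetrizing the channel. Csisz\'ar and Narayan \cite{CN} determined the resulting single user capacity, and Gubner and Hughes \cite{GH} solved the constrained AVMAC with independent keys. The deterministic code capacity region is the subject of the main theorem of Pereg and Steinberg \cite[Theorem 8]{PS}. Their direct part builds on \cite{CN,AC}. It has a decoder defined by divergences and conditional mutual informations, a disambiguation lemma, a codebook lemma with seven counting properties of joint types, and a case analysis for each error event. Zhang \cite{Zhang} carries the same method over to list decoding. We are not aware of a different proof.

In this work, those steps are replaced by two short lemmas. The first says that if the jammer cannot afford to symmetrize, then there is an additive \emph{antisymmetric} score under which a random transmitted codeword beats any fixed rival word, except with exponentially small probability. Antisymmetry makes the decoder unambiguous. The second says that if ordinary random coding still works after any $2n$ codewords of each user are revealed, then the $n$th moment of the error probability is small enough for a union bound over all state sequences. The two lemmas fit together because a revealed codeword is just a fixed rival. One argument then covers all error events, and all cases of the theorem.

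The theorem of \cite{PS} cannot be proved exactly as printed. Its formulas can be wrong on the coordinate axes, in both directions, and its three thresholds have to be exceeded by one and the same input distribution. We prove the corrected statement (Theorem~\ref{theo:main}), compare it with the printed one case by case (Remark~\ref{rem:compare}), and give a counterexample for each change (Subsection~\ref{subsec:examples}).

Several ingredients are borrowed. Forming a list and then pruning it by pairwise comparisons is the decoder structure of \cite{CN,AC}. Saddle point tests go back to Blackwell, Breiman and Thomasian \cite{BBT}. Separation of convex sets was applied to arbitrarily varying channels by Kiefer and Wolfowitz \cite{KW}, and to non-symmetrizability by Ahlswede and Blinovsky \cite{AB}. Langberg \cite{Langberg} analyzed random codes for oblivious channels through a concentration inequality. Our moment estimate adapts the presampling and multi-instance arguments used in cryptography against adversaries with advice \cite{Unruh,IK,CGLQ}. The converse follows Ericson \cite{Ericson}, Gubner \cite{Gubner} and \cite{CN,PS}.

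\section{Definitions and Previous Results}
All alphabets are finite, logarithms are to base $2$, and $[1:n]=\{1,\ldots,n\}$. The letters $A$ and $D$ always denote nonempty subsets of $\{1,2\}$, abbreviated in subscripts to $1$, $2$ and $12$. The complement of $A$ is $\cA$. For an input pair $\bx=(x_1,x_2)$, we write $x_A=(x_k)_{k\in A}\in\Xset_A$. For a rate pair $R=(R_1,R_2)$ of nonnegative numbers, $R_A=\sum_{k\in A}R_k$.

\subsection{Channel Description}
The AVMAC is given by a conditional distribution $W(y|\bx,s)$, with inputs in $\Xset_1\times\Xset_2$, state in $\Sset$ and output in $\Yset$. Given $\bx^n$ and $s^n$, the output sequence has distribution $\prod_{i=1}^n W(y_i|\bx_i,s_i)$.

\subsection{Coding}
A deterministic code of length $n$ assigns a word in $\Xset_k^n$ to each of the $2^{nR_k}$ messages of User $k$ (rounding is ignored), and an estimate of both messages to each $y^n$. The messages are independent and uniform. We keep the convention of \cite[Remark 1]{PS} that a user of rate zero may choose its word at random. This randomness is private, and the decoder need not recover it.

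In a \emph{divided-randomness code}, Encoder $k$ also observes a key $\Gamma_k$. The two keys and the two messages are mutually independent, and the decoder observes both keys. A code with private randomness is the special case in which the decoder ignores the keys.

\subsection{Input and State Constraints}
Fix costs $\phi_k:\Xset_k\to[0,\infty)$ and $l:\Sset\to[0,\infty)$, each vanishing at some letter, and positive numbers $\Omega_1,\Omega_2,\Lambda$. Let $l(s_0)=0$ and $l_{\max}=\max_s l(s)$. The per-letter average costs of sequences are denoted by $\phi_k^n$ and $l^n$. Each transmitted word must satisfy $\phi_k^n(x_k^n)\le\Omega_k$. For divided-randomness codes, this is required only on average over the key. A state sequence is \emph{admissible} if $l^n(s^n)\le\Lambda$.

\subsection{Capacity Region Under Constraints}
A rate pair is achievable if there are codes of these rates whose error probability, averaged over messages and keys, tends to zero uniformly over admissible state sequences. The closure of the set of achievable pairs is denoted by $\opC$ for deterministic codes, and by $\opC^{\star\star}$ for divided-randomness codes. Thus $(0,0)\in\opC\subseteq\opC^{\star\star}$.

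\subsection{Related Work}
\label{subsec:related}
Let $\Pin$ be the set of distributions $P=P_UP_{X_1|U}P_{X_2|U}$, with $U$ in an arbitrary finite set $\Uset$, such that $\E\phi_k(X_k)\le\Omega_k$ for $k=1,2$. Write $p_u=P_{X_1|U=u}\times P_{X_2|U=u}$, and define
\begin{align}
I_A(P)=\min_{q(s|u)\,:\;\E_q l(S)\le\Lambda} I_q(X_A;Y|X_{\cA},U)\,,
\end{align}
where $(U,\bX,S,Y)\sim P_U(u)p_u(\bx)q(s|u)W(y|\bx,s)$. The region of Gubner and Hughes \cite{GH} is
\begin{align}
\inC^{\star\star}=\bigcup_{P\in\Pin}\{R\,:\;R_A\le I_A(P)\text{ for all }A\}\,.
\label{eq:GH}
\end{align}

\begin{definition}[see \cite{Gubner}]
A conditional distribution $J(s|x_A)$ is an \emph{$A$-symmetrizer} if
\begin{align}
\sum_s W(y|\bx,s)J(s|\tx_A)=\sum_s W(y|\tbx,s)J(s|x_A)
\label{eq:symm}
\end{align}
for all $y$, and all $\bx,\tbx$ with $x_{\cA}=\tx_{\cA}$.
\end{definition}
For $A=\{1\}$, $\{2\}$ and $\{1,2\}$, the existence of such a $J$ is called symmetrizability-$\Xset_1|\Xset_2$, -$\Xset_2|\Xset_1$ and -$\Xset_1\times\Xset_2$, respectively. The cost of symmetrizing is
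\begin{align}
\Psi_A(p)=\min_{A\text{-symmetrizers }J}\;\sum_{x_A,s}p(x_A)J(s|x_A)l(s)\,,\qquad
\tL_A(P)=\sum_u P_U(u)\Psi_A(p_u)\,.
\end{align}
If there is no $A$-symmetrizer, both functions are identically $+\infty$. Otherwise $\Psi_A$ is continuous, as the minimum is over a fixed compact set.

Let $L^*$, $L_1^*$ and $L_2^*$ be the maxima of $\tL_{12}$, $\tL_1$ and $\tL_2$ under the input constraints, each taken separately. (Whether correlated inputs are allowed in $L^*$ makes no difference below.) Assuming that none of them equals $\Lambda$, Pereg and Steinberg \cite[Definition 6 and Theorem 8]{PS} state the following.
\begin{enumerate}[a)]
\item If all three exceed $\Lambda$, then $\opC$ is the union in (\ref{eq:GH}), restricted to those $P$ with $\tL_A(P)\ge\Lambda$ for all $A$.
\item If only $L_1^*$ is below $\Lambda$, then $\opC$ consists of the pairs $(0,R_2)$ with
\begin{align}
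R_2\le\min_{q(s)\,:\;\E_q l(S)\le\Lambda}\;\max_{p}\,I_q(X_2;Y|X_1)\,,
\label{eq:printed}
\end{align}
where $p$ ranges over product distributions that meet the input constraints and have $\Psi_{12}(p),\Psi_2(p)\ge\Lambda$.
\item If only $L_2^*$ is below $\Lambda$, the same holds with the users interchanged.
\item Otherwise, $\opC=\{(0,0)\}$.
\end{enumerate}
They further state that $\opC=\opC^{\star\star}=\inC^{\star\star}$ if there is no symmetrizer of any kind. None of the results in this subsection is used in our proof.

\section{Main Results}
Think of $D$ as the set of users with a positive rate. An $A$-symmetrizer is a threat when it imitates at least one of these users.

\begin{definition}
For each $D$, let
\begin{align}
\lambda_D(P)=\min_{A\,:\;A\cap D\ne\emptyset}\tL_A(P)\,,\qquad L_D=\sup_{P\in\Pin}\lambda_D(P)\,,
\end{align}
and
\begin{align}
\inC_D=\bigcup_{P\in\Pin\,:\;\lambda_D(P)\ge\Lambda}
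\left\{R\,:\;R_k=0\text{ for }k\notin D\,,\;\;R_A\le I_A(P)\text{ for all }A\subseteq D\right\}\,.
\end{align}
\end{definition}

\begin{theorem}
\label{theo:main}
For every AVMAC under input and state constraints, the following hold.
\begin{enumerate}[1)]
\item If $L_D>\Lambda$, then $\inC_D\subseteq\opC$.
\item If $R\in\opC$ and $D=\{k:R_k>0\}$ is nonempty, then $R\in\inC_D$.
\end{enumerate}
Since $\inC_D$ is empty for $L_D<\Lambda$, it follows that if none of $L_1,L_2,L_{12}$ equals $\Lambda$, then
\begin{align}
\opC=\{(0,0)\}\cup\inC_1\cup\inC_2\cup\inC_{12}\,.
\label{eq:main}
\end{align}
Moreover, if there is no $A$-symmetrizer for any $A$, then $\opC=\opC^{\star\star}=\inC^{\star\star}$.
\end{theorem}
Theorem~\ref{theo:main} is proved in Appendix~\ref{app:main}, using the two lemmas below. The converse allows both encoders unlimited private randomness. The direct part uses none if both rates are positive, and otherwise uses $2\log n$ bits at the user of rate zero.

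\begin{remark}
\label{rem:compare}
The theorem relates to the statements in Subsection~\ref{subsec:related} as follows.
\begin{itemize}
\item The region printed in Case a) is $\inC_{12}$. It contains every point of $\opC$ off the axes, and all of it belongs to $\opC$ if $L_{12}>\Lambda$. The latter condition says that a single distribution makes all three costs exceed $\Lambda$. The direct proof in \cite{PS} begins by choosing such a distribution, but one need not exist (Example~\ref{ex:threshold}). On the axes, $\opC$ can extend beyond $\inC_{12}$ (Example~\ref{ex:axis}).
\item In Case b), $\inC_1$ and $\inC_{12}$ are empty, so $\opC=\{(0,0)\}\cup\inC_2$ when $L_2\ne\Lambda$. The largest rate in $\inC_2$ is a max-min with time sharing, and it can be smaller than (\ref{eq:printed}) (Example~\ref{ex:minmax}). Case c) is symmetric.
\item In Case d), all three sets $\inC_D$ are empty. Hence this case holds as printed, and so does the statement on non-symmetrizable channels.
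\end{itemize}
\end{remark}

\begin{remark}
If $L_D=\Lambda$, then for rate pairs whose set of positive coordinates is $D$ we prove only the converse. This concerns at most three values of $\Lambda$, and the corresponding critical value is also excluded in the single user theorem of \cite{CN}. Example~\ref{ex:threshold} shows that part 1 can fail at such a value.
\end{remark}

\subsection{Decoding Rule}
For a product distribution $p$ on $\Xset_1\times\Xset_2$ and $t\ge0$, define the continuous function
\begin{align}
F_A(p,t)=\min_{q(s)}\left[I_q(X_A;Y|X_{\cA})+t\,\E_q l(S)\right]\,,
\end{align}
where $(\bX,S)\sim p\times q$ and $q$ is unconstrained. Let $\E_s$ denote expectation with $\bX\sim p$ and $Y\sim W(\cdot|\bX,s)$.

\begin{lemma}[Additive Tests]
\label{lemm:tests}
The following hold for every $A$.
\begin{enumerate}[1)]
\item With $t_0=\frac{1}{\Lambda}\log|\Yset|$,
\begin{align}
I_A(P)=\max_{0\le t\le t_0}\Big[\sum_u P_U(u)F_A(p_u,t)-t\Lambda\Big]\,.
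\label{eq:dual}
\end{align}
In particular, $I_A$ is continuous in $(P_U,\{p_u\})$ when $\Uset$ is fixed.
\item If $c<F_A(p,t)$, there is a real function $g(\bx,y)$ such that, for all $x_{\cA}$, $y$ and $s$,
\begin{align}
\sum_{x_A}p(x_A)2^{g(\bx,y)}\le1\,,\qquad \E_s\,g(\bX,Y)\ge c-t\,l(s)\,.
\label{eq:g}
\end{align}
\item If $p$ has full support and $d<\Psi_A(p)$, there is a real function $h(\bx,\tbx,y)$, defined for $x_{\cA}=\tx_{\cA}$, such that, for all $a\in\Xset_A$ and $s$,
\begin{align}
h(\bx,\tbx,y)\equiv-h(\tbx,\bx,y)\,,\qquad \E_s\,h\big(\bX,(a,X_{\cA}),Y\big)\ge d-l(s)\,.
\label{eq:h}
\end{align}
Here $(a,X_{\cA})$ is $\bX$ with its $A$-coordinates replaced by $a$.
\end{enumerate}
\end{lemma}
The proof is in Appendix~\ref{app:tests}. The bound in (\ref{eq:h}) does not depend on the rival letter $a$, so we will need no typicality property of rival codewords.

Given a time sharing sequence $u^n$ and functions $g_{A,u}$, $h_{A,u}$ as in the lemma, set
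\begin{align}
g_A^n(\bx^n,y^n)=\sum_{i=1}^n g_{A,u_i}(\bx_i,y_i)\,,\qquad
h_A^n(\bx^n,\tbx^n,y^n)=\sum_{i=1}^n h_{A,u_i}(\bx_i,\tbx_i,y_i)\,.
\end{align}

\begin{definition}[Decoder]
\label{def:decoder}
Fix $D$, $R$, $\gamma>0$ and two codebooks. For $m=(m_1,m_2)$, write $\bx^n(m)=(x_1^n(m_1),x_2^n(m_2))$. Suppose $y^n$ is received.
\begin{enumerate}[1)]
\item A pair of words $\bx^n$ is \emph{plausible} if it meets both input constraints and $g_A^n(\bx^n,y^n)\ge n(R_A+\gamma)$ for all $A\subseteq D$. We call $m$ plausible if $\bx^n(m)$ is.
\item A pair $m'$ is a \emph{rival} of $m$ if $A=\{k:m_k'\ne m_k\}$ meets $D$. In that case, $m$ \emph{beats} $m'$ if $h_A^n(\bx^n(m),\bx^n(m'),y^n)>0$.
\end{enumerate}
The decoder looks for a plausible $m$ that beats all its plausible rivals, and outputs $m_D$. If there is none, it outputs an arbitrary value.
\end{definition}
By antisymmetry, two rivals cannot beat each other. Hence all such $m$ have the same $m_D$.

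\subsection{Codebooks}
Consider random codewords $X_k^n(m_k)$, $m_k\in[1:\dM_k]$, $k=1,2$. For $B=(B_1,B_2)$ with $B_k\subseteq[1:\dM_k]$, let $\E_B$ denote conditional expectation given the \emph{revealed} codewords $X_k^n(b)$, $b\in B_k$, $k=1,2$. Call $m$ \emph{fresh} if $m_1\notin B_1$ and $m_2\notin B_2$.

\begin{lemma}[Moment Bound]
\label{lemm:moment}
For all $m,m'$, let $\beta(m,m')\ge0$ be a function of $\bX^n(m)$ and $\bX^n(m')$ alone, and put
\begin{align}
e=\frac{1}{\dM_1\dM_2}\sum_m\min\Big\{1,\sum_{m'}\beta(m,m')\Big\}\,.
\label{eq:e}
\end{align}
Suppose that, whenever $|B_1|,|B_2|\le2n$ and $m$ is fresh,
\begin{align}
\sum_{m'}\E_B\,\beta(m,m')\le\eps\,.
\label{eq:hyp}
\end{align}
Then $\E[e^n]\le\delta^n$, where $\delta=\eps+2n/\dM_1+2n/\dM_2$.
\end{lemma}
The proof is in Appendix~\ref{app:moment}.

\subsection{Examples}
\label{subsec:examples}
Each example below satisfies the hypothesis of \cite[Theorem 8]{PS} and violates its conclusion. The input constraints are inactive, and $\mathsf{e}$ is an erasure symbol. The calculations are in Appendix~\ref{app:examples}.

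\begin{example}
\label{ex:minmax}
Let $X_1\in\{0,1\}$, $X_2=(V,Z)\in\{0,1\}\times[1:32]$ and $\Sset=\{0,1,*\}$. Let $Y=X_2$ if $S=*$ or $V=X_1\ne S$, and $Y=\mathsf{e}$ otherwise. Take $l(*)=0$ and $l(0)=l(1)=\Lambda=1$, so that the state constraint is inactive too. This is Case b), and the right side of (\ref{eq:printed}) is at least $5/2$. However, every point of $\opC$ has $R_2\le9/4$. The users would like to coordinate $X_1$ with $V$ at random, and they have no common randomness with which to do so.
\end{example}

\begin{example}
\label{ex:axis}
Let $\Xset_1=\Xset_2=\Sset=\{0,1\}$, $l(s)=s$ and $\Lambda=1/2$. Let $Y=X_2$ if $X_1=S=0$, and $Y=\mathsf{e}$ otherwise. This is Case a), and every point of the printed region has $R_2\le1/4$. However, $(0,1/2)\in\opC$. A user who has no message does not need to be protected against imitation.
\end{example}

\begin{example}
\label{ex:threshold}
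Let $\Xset_1=\Xset_2=\{0,1\}$, and let the states be all pairs $(A,a)$ with $a\in\Xset_A$. In state $(A,a)$, the output is the unordered set $\{\bx,(a,x_{\cA})\}$. The costs are
\begin{align}
l(\{1\},a)=a\,,\qquad l(\{2\},a)=1\,,\qquad l(\{1,2\},(a_1,a_2))=1-a_1\,.
\end{align}
Then $L^*=L_1^*=L_2^*=1$, so every $\Lambda<1$ falls under Case a), whereas $L_1=L_{12}=1/2$. For $\Lambda=3/4$, the printed region is the empty set. For $\Lambda=1/2$, it contains points with $R_1>0$, although no positive $R_1$ is achievable.
\end{example}

\subsection{Without Constraints}
The next result settles the cases raised in \cite{WB}, under the convention on zero-rate users. It takes the place of \cite[Theorem 12]{PS}, where the minimum and the maximum appear in the opposite order.

\begin{coro}
\label{coro:free}
Consider an AVMAC without constraints. If it has no symmetrizer, then $\opC=\inC^{\star\star}$. If it has an $A$-symmetrizer for $A=\{1\}$ only, then
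\begin{align}
\opC=\Big\{(0,R_2)\,:\;R_2\le\max_{P_{X_1}P_{X_2}}\,\min_{q(s)}\,I_q(X_2;Y|X_1)\Big\}\,,
\end{align}
and symmetrically for $A=\{2\}$ only. In the remaining cases, $\opC=\{(0,0)\}$.
\end{coro}
To see this, take all costs to be zero and $\Lambda=1$. Each $\tL_A$ is then identically $0$ or $+\infty$, so (\ref{eq:main}) applies. The minimization in $I_2(P)$ is now separate for each $u$, so a constant $U$ is optimal in $\inC_2$.

\appendices

\section{Proof of Lemma~\ref{lemm:tests}}
\label{app:tests}
We use the minimax theorem \cite{Sion} in this form. Let $K$ and $H$ be nonempty convex subsets of Euclidean spaces, with $K$ compact. If $f:K\times H\to\mathbb{R}$ is continuous, convex in the first argument and concave in the second, then $\min_K\sup_H f=\sup_H\min_K f$.

\subsection*{Part 1}
Apply the theorem to $I_q(X_A;Y|X_{\cA},U)+t(\E_q l(S)-\Lambda)$, which is convex in $q(s|u)$ and affine in $t\ge0$. The min-sup is $I_A(P)$. For fixed $t$, the minimum over $q$ splits over $u$ and equals the bracket in (\ref{eq:dual}). The bracket is nonnegative at $t=0$. It is negative for $t>t_0$, since the state $s_0$ gives $F_A\le\log|\Yset|$.

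\subsection*{Part 2}
Let $H$ be the convex set of functions $g$ that satisfy the first inequality in (\ref{eq:g}), and let
\begin{align}
f(q,g)=\sum_s q(s)\left[\E_s\,g(\bX,Y)+t\,l(s)\right]\,.
\end{align}
For a fixed $q$, let $r(\bx,y)=W_q(y|\bx)/W_q(y|x_{\cA})$, where $W_q(y|\bx)=\sum_s q(s)W(y|\bx,s)$, $W_q(y|x_{\cA})=\sum_{x_A}p(x_A)W_q(y|\bx)$, and $r=0$ if the denominator vanishes. For $0<\eta<1$, the function $g=\log[(1-\eta)r+\eta]$ belongs to $H$, and its mean under $q$ is at least $I_q(X_A;Y|X_{\cA})+\log(1-\eta)$. Hence $\min_q\sup_g f\ge F_A(p,t)>c$. By the minimax theorem, some $g\in H$ has $f(q,g)>c$ for all $q$. Now let $q$ be a point mass.

\subsection*{Part 3}
Let $H$ be the linear space of antisymmetric functions $h$. For a distribution $Q$ on $\Xset_A\times\Sset$, let
\begin{align}
f(Q,h)=\sum_{a,s}Q(a,s)\left[\E_s\,h\big(\bX,(a,X_{\cA}),Y\big)+l(s)\right]=\sum_{\bx,\tbx,y}\mu(\bx,\tbx,y)h(\bx,\tbx,y)+\E_Q\,l(S)\,,
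\end{align}
where the last sum is over $x_{\cA}=\tx_{\cA}$, and $\mu$ is the probability distribution
\begin{align}
\mu(\bx,\tbx,y)=p(\bx)\sum_s Q(\tx_A,s)W(y|\bx,s)\,.
\end{align}
If $\mu$ is not symmetric in $(\bx,\tbx)$, then large multiples of its antisymmetric part give $\sup_h f(Q,h)=+\infty$. If $\mu$ is symmetric, then $x_A$ and $\tx_A$ have the same marginal, so $Q(a,s)=p(a)J(s|a)$ for some $J$. Then
\begin{align}
\mu(\bx,\tbx,y)=p(x_A)p(\tx_A)p(x_{\cA})\sum_s W(y|\bx,s)J(s|\tx_A)\,.
\end{align}
The factor before the sum is positive and symmetric. Therefore $J$ is an $A$-symmetrizer, and $f(Q,0)\ge\Psi_A(p)$.

In both cases $\sup_h f(Q,h)\ge\Psi_A(p)>d$. By the minimax theorem, some $h\in H$ has $f(Q,h)>d$ for all $Q$. Now let $Q$ be a point mass.
\qed

\section{Proof of Lemma~\ref{lemm:moment}}
\label{app:moment}
We show by induction on $j=0,\ldots,n$ that
\begin{align}
\E_B[e^j]\le\delta^j\quad\text{whenever }|B_1|,|B_2|\le2(n-j)\,.
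\label{eq:induction}
\end{align}
This is trivial for $j=0$, and the case $j=n$ is the lemma. Assume (\ref{eq:induction}) for some $j<n$, and let $|B_1|,|B_2|\le2(n-j-1)$. The fraction of pairs $m$ that are not fresh is at most $\delta-\eps$, so
\begin{align}
e\le(\delta-\eps)+\frac{1}{\dM_1\dM_2}\sum_{m\text{ fresh}}\;\sum_{m'}\beta(m,m')\,.
\label{eq:split}
\end{align}
Given $m$ and $m'$, let $B_k'=B_k\cup\{m_k,m_k'\}$. The codewords revealed by $B'$ determine $\beta(m,m')$, and (\ref{eq:induction}) applies to $B'$. Thus
\begin{align}
\E_B\big[\beta(m,m')\,e^j\big]=\E_B\big[\beta(m,m')\,\E_{B'}[e^j]\big]\le\delta^j\,\E_B\,\beta(m,m')\,.
\end{align}
Multiplying (\ref{eq:split}) by $e^j$, applying $\E_B$, and using (\ref{eq:hyp}), we obtain $\E_B[e^{j+1}]\le(\delta-\eps)\delta^j+\eps\delta^j=\delta^{j+1}$.
\qed

\section{Proof of Theorem~\ref{theo:main}}
\label{app:main}

\subsection{Achievability Proof}
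Suppose first that $D=\{k:R_k>0\}$, that every $p_u$ has full support, and that
\begin{align}
\E\phi_k(X_k)<\Omega_k\;\;(k=1,2)\,,\qquad\lambda_D(P)>\Lambda\,,\qquad R_A<I_A(P)\;\;(A\subseteq D)\,.
\label{eq:strict}
\end{align}

\emph{Choice of Tests}: Let $t_A$ attain the maximum in (\ref{eq:dual}). By (\ref{eq:strict}), we can choose $\gamma>0$ and real numbers $c_{A,u}<F_A(p_u,t_A)$ and $d_{A,u}<\Psi_A(p_u)$ such that $\E\phi_k(X_k)<\Omega_k-\gamma$ and
\begin{align}
\sum_u P_U(u)c_{A,u}-t_A\Lambda>R_A+2\gamma\;\;(A\subseteq D)\,,\qquad
\sum_u P_U(u)d_{A,u}-\Lambda>\gamma\;\;(A\cap D\ne\emptyset)\,.
\end{align}
Let $g_{A,u}$ and $h_{A,u}$ be the corresponding functions from Lemma~\ref{lemm:tests}. Fix sequences $u^n$ whose empirical distributions converge to $P_U$, and take $n$ large.

Let $\bX^n\sim\prod_i p_{u_i}$ be sent under an admissible $s^n$, with output $Y^n$. Then $\E\phi_k^n(X_k^n)\le\Omega_k-\gamma$. Summing (\ref{eq:g}) and (\ref{eq:h}) over time gives, for the respective sets $A$ and every $a^n\in\Xset_A^n$,
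\begin{align}
\E\,g_A^n(\bX^n,Y^n)\ge n(R_A+2\gamma)\,,\qquad
\E\,h_A^n\big(\bX^n,(a^n,X_{\cA}^n),Y^n\big)\ge n\gamma\,.
\end{align}
Hoeffding's inequality \cite{Hoeffding} states that a sum of $n$ independent variables in $[-K,K]$ deviates from its mean by $n\gamma$ or more with probability at most $2\exp(-n\gamma^2/2K^2)$. Hence there is $\theta\in(0,\gamma]$, independent of $n$, $s^n$ and $a^n$, such that
\begin{align}
\Pr\left(\bX^n\text{ is not plausible}\right)&\le2^{-n\theta}\,,\label{eq:T1}\\
\Pr\left(h_A^n\big(\bX^n,(a^n,X_{\cA}^n),Y^n\big)\le0\right)&\le2^{-n\theta}\qquad(A\cap D\ne\emptyset)\,.\label{eq:T2}
\end{align}
Also, for $A\subseteq D$ and any fixed $x_{\cA}^n$ and $y^n$, the first inequality in (\ref{eq:g}) and Markov's inequality give
\begin{align}
\Pr\left((X_A^n,x_{\cA}^n)\text{ is plausible for }y^n\right)\le2^{-n(R_A+\gamma)}\,.\label{eq:T3}
\end{align}

\emph{Codebook Generation}: Let $\dM_k=2^{nR_k}$ for $k\in D$, and $\dM_k=n^2$ for $k\notin D$. Draw all the codewords $X_k^n(m_k)$, $m_k\in[1:\dM_k]$, independently, according to $\prod_i P_{X_k|U}(\cdot|u_i)$.

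\emph{Encoding}: For $k\in D$, the index $m_k$ is the message. For $k\notin D$, it is chosen privately and uniformly. Encoder $k$ sends $X_k^n(m_k)$ if this word meets the input constraint, and a word of zero cost otherwise.

\emph{Decoding}: Apply Definition~\ref{def:decoder} to the codebooks as drawn.

\emph{Analysis of Probability of Error}: Fix an admissible $s^n$. Given the codebooks, let $Y^n$ be the output for input $\bX^n(m)$, and define
\begin{align}
\beta(m,m')=\begin{cases}
\Pr(m\text{ is not plausible})&\text{if }m'=m\,,\\
\Pr(m'\text{ is plausible and }m\text{ does not beat }m')&\text{if }m'\text{ is a rival of }m\,,\\
0&\text{otherwise}\,,
\end{cases}
\end{align}
where the probabilities are over $Y^n$ only. By the union bound, the error probability is at most the quantity $e=e(s^n)$ in (\ref{eq:e}). This includes the pairs $m$ for which an encoder replaces its word, since they have $\beta(m,m)=1$.

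We verify (\ref{eq:hyp}). Let $|B_1|,|B_2|\le2n$ and let $m$ be fresh, so that $\bX^n(m)$ is independent of the revealed codewords. The term $m'=m$ is at most $2^{-n\theta}$, by (\ref{eq:T1}). Classify the rivals $m'$ by the set
\begin{align}
N=\big\{k\in D\,:\;m_k'\notin B_k\cup\{m_k\}\big\}\,.
\end{align}
For $k\notin N$, there are at most $\max\{2n+1,n^2\}=n^2$ choices of $m_k'$. So a given $N$ accounts for at most $n^42^{nR_N}$ rivals, where $R_\emptyset=0$.
\begin{itemize}
\item If $N\ne\emptyset$, then $X_N^n(m')$ is independent of the collection formed by the revealed codewords, $\bX^n(m)$, $Y^n$ and $X_{\bar N}^n(m')$. By (\ref{eq:T3}), $\E_B\,\beta(m,m')\le2^{-n(R_N+\gamma)}$.
\item If $N=\emptyset$, let $A=\{k:m_k'\ne m_k\}$, and condition further on $X_A^n(m')=a^n$. This does not change the distribution of $\bX^n(m)$, and it makes $\bX^n(m')=(a^n,X_{\cA}^n(m))$. By (\ref{eq:T2}), $\E_B\,\beta(m,m')\le2^{-n\theta}$.
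\end{itemize}
Each of the at most four classes contributes at most $n^42^{-n\theta}$. Thus (\ref{eq:hyp}) holds with $\eps=5n^42^{-n\theta}$. By Lemma~\ref{lemm:moment},
\begin{align}
\E\sum_{s^n\text{ admissible}}e(s^n)^n\le\big(|\Sset|\,\delta_n\big)^n\,,\qquad
\delta_n=5n^42^{-n\theta}+\frac{2n}{\dM_1}+\frac{2n}{\dM_2}\longrightarrow0\,.
\end{align}
Some realization of the codebooks therefore has $e(s^n)\le|\Sset|\,\delta_n$ for every admissible $s^n$, and $R$ is achievable.

\emph{Removing the Strict Inequalities}: Let $L_D>\Lambda$, and let $R\ne(0,0)$ belong to $\inC_D$, with distribution $P$. We may assume that $D=\{k:R_k>0\}$, because shrinking $D$ to this set keeps $R$ in $\inC_D$ and does not decrease $L_D$. Choose $P^\circ\in\Pin$ with $\lambda_D(P^\circ)>\Lambda$, and fix $0<\eta<1$.

Mix $P$ with a small positive weight of $P^\circ$, on the disjoint union of their time sharing alphabets. Each $\tL_A$ is linear in the weight, so now $\lambda_D>\Lambda$. Next, mix each $P_{X_k|U=u}$ with a small weight of a full support distribution whose mean cost is below $\Omega_k$. One exists because $\Omega_k>0$ and some letter has zero cost. By continuity of $I_A$ and $\Psi_A$, the weights can be chosen so that the resulting distribution satisfies (\ref{eq:strict}) for the pair $(1-\eta)R$. Letting $\eta\to0$ gives $R\in\opC$.
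\qed

\subsection{Converse Proof}
Let $R\in\opC$, with $D=\{k:R_k>0\}$ nonempty. Along a sequence of lengths $n\to\infty$, there are codes with $\dM_k$ messages, $\frac1n\log\dM_k\to R_k$, whose error probability is at most $\eps_n\to0$ for all admissible $s^n$. Denote the messages by $M_k$, the private randomness by $\Gamma_k$, and the inputs by $X_k^n$. The two inputs are independent. Let $P_n\in\Pin$ have $U$ uniform on $[1:n]$, with $p_i$ the distribution of $\bX_i$.

\emph{Step 1: $R_A\le\liminf I_A(P_n)$ for every $A$.}
Let $q$ attain $I_A(P_n)$, and put $\eta=n^{-1/3}$. Draw the states independently, letting $S_i=s_0$ with probability $\eta$, and $S_i\sim q(\cdot|i)$ otherwise. The mean cost is at most $(1-\eta)\Lambda$. By Chebyshev's inequality, the error probability is at most $\eps_n+l_{\max}^2/(n\eta^2\Lambda^2)\to0$. Fano's inequality now yields
\begin{align}
nR_A-o(n)&\le I(M_A;Y^n|M_{\cA},\Gamma_1,\Gamma_2)
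\le\sum_{i=1}^n\left[H(Y_i|X_{\cA,i})-H(Y_i|\bX_i)\right]
\le nI_A(P_n)+n\eta\log|\Yset|\,.
\end{align}
The second inequality holds because the channel is memoryless under these states. The third holds because mutual information is convex in the state distribution.

\emph{Step 2: $\liminf\tL_A(P_n)\ge\Lambda$ for every $A$ that meets $D$.}
Fix $k\in A\cap D$, $A$-symmetrizers $J_1,\ldots,J_n$, and a set $G\subseteq\Xset_A^n$. Let $\pi=\Pr(X_A^n\in G)$. The jammer draws a copy $(\widetilde M_A,\tX_A^n)$ of $(M_A,X_A^n)$, independently of both users, and then draws $S_i\sim J_i(\cdot|\tX_{A,i})$ independently over $i$.

By (\ref{eq:symm}) and the independence of the users, interchanging $(M_A,X_A^n)$ with its copy does not change their joint distribution with $Y^n$. The event
\begin{align}
\mathcal{E}=\{X_A^n\in G\,,\;\tX_A^n\in G\,,\;M_k\ne\widetilde M_k\}
\end{align}
is invariant under this interchange, and has probability at least $\pi^2-1/\dM_k$. Given $\mathcal{E}$, the decoder's estimate of $M_k$ equals $M_k$ and $\widetilde M_k$ with the same probability, so it is wrong with probability at least $1/2$. On the other hand, $S^n$ is independent of the users, so the probability of an error with admissible $S^n$ is at most $\eps_n$. Hence
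\begin{align}
\frac12\Big(\pi^2-\frac{1}{\dM_k}\Big)\le\eps_n+\Pr\left(\tX_A^n\in G\,,\;l^n(S^n)>\Lambda\right)\,.
\label{eq:attack}
\end{align}

Suppose that $\tL_A(P_n)\le\Lambda-2\eta$ for some fixed $\eta>0$ and infinitely many $n$. Let $J_i$ attain $\Psi_A(p_i)$, so that $\E\,l^n(S^n)\le\Lambda-2\eta$, and take
\begin{align}
G=\Big\{a^n\,:\;\frac1n\sum_{i=1}^n\sum_s J_i(s|a_i)l(s)\le\Lambda-\eta\Big\}\,.
\end{align}
Markov's inequality gives $\pi\ge1-\frac{\Lambda-2\eta}{\Lambda-\eta}\ge\eta/\Lambda$. Chebyshev's inequality, applied given $\tX_A^n$, bounds the last term of (\ref{eq:attack}) by $l_{\max}^2/(n\eta^2)$. Since $\dM_k\to\infty$, this contradicts (\ref{eq:attack}) for large $n$.

\emph{Step 3: Passing to the limit.}
For each $A$, let $t_A$ attain the maximum in (\ref{eq:dual}) for $P_n$. Associate with $p_i$ the vector consisting of its two mean input costs, the three numbers $F_A(p_i,t_A)$, and those of the three numbers $\Psi_A(p_i)$ that are finite. It has at most eight coordinates. By Carath\'eodory's theorem, the average of these vectors is a convex combination of at most nine of them. This defines $P_n'\in\Pin$ with $|\Uset|=9$ and $\tL_A(P_n')=\tL_A(P_n)$. By (\ref{eq:dual}), $I_A(P_n')\ge I_A(P_n)$.

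By compactness, a subsequence of $P_n'$ converges to some $P\in\Pin$. Continuity and Steps 1 and 2 give $R_A\le I_A(P)$ for all $A$, and $\lambda_D(P)\ge\Lambda$. Thus $R\in\inC_D$.
\qed

\subsection{Non-Symmetrizable Channels}
Steps 1 and 3 remain valid when the decoder knows $\Gamma_1,\Gamma_2$ and the input constraints hold only on average. Hence $\opC^{\star\star}\subseteq\inC^{\star\star}$. If there is no symmetrizer, then $\lambda_{12}\equiv+\infty$, so
\begin{align}
\inC^{\star\star}=\inC_{12}\subseteq\opC\subseteq\opC^{\star\star}\subseteq\inC^{\star\star}\,.
\end{align}
This proves the last assertion of Theorem~\ref{theo:main}.
\qed

\section{Analysis of Examples~\ref{ex:minmax}--\ref{ex:threshold}}
\label{app:examples}
We repeatedly use the following consequence of (\ref{eq:symm}). Let $J$ be an $A$-symmetrizer and $x_{\cA}=\tx_{\cA}$. If an output is impossible under input $\tbx$ in every state, then it is impossible under input $\bx$ in every state in the support of $J(\cdot|\tx_A)$.

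\subsection*{Example~\ref{ex:minmax}}
The constant state $*$ is a $\{1\}$-symmetrizer, so $L_1^*=0$. Suppose that $2\in A$ and $J$ is an $A$-symmetrizer, and fix $\tx_A$. For $j\in\{0,1\}$, consider $\bx=(j,(j,z))$ with $(j,z)\ne\tx_2$, taking $\tx_1=j$ if $A=\{2\}$. The output $(j,z)$ is impossible under $\tbx$, which forces $J(j|\tx_A)=1$. This cannot hold for both values of $j$. Hence $L^*=L_2^*=+\infty$.

Given $q$, choose $j\in\{0,1\}$ with $q(j)\le1/2$, and let $X_1=V=j$, with $Z$ uniform. Then $I_q(X_2;Y|X_1)=5(1-q(j))\ge5/2$, so the right side of (\ref{eq:printed}) is at least $5/2$.

Now fix a product distribution, with $\alpha=\Pr(X_1=1)$ and $\nu=\Pr(V=1)$. In the constant states $0$ and $1$, the probabilities of no erasure are $\alpha\nu$ and $(1-\alpha)(1-\nu)$, respectively. Their product is at most $1/16$, so one of them is at most $1/4$. In that state, $I(X_2;Y|X_1)\le H(Y|X_1)\le1+5/4$. Corollary~\ref{coro:free} then gives $R_2\le9/4$.

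\subsection*{Example~\ref{ex:axis}}
If $2\in A$, the input $\bx=(0,1-\tx_2)$ forces $J(1|\tx_A)=1$, and the constant state $1$ is indeed a symmetrizer. Hence $\tL_2=\tL_{12}=1$. For $A=\{1\}$, we are forced to take $J(1|1)=1$, and $S=\tx_1$ is a symmetrizer. Hence $\tL_1(P)=\Pr(X_1=1)$, and $L^*=L_1^*=L_2^*=1$.

The printed region requires $\Pr(X_1=0)\le1/2$. A uniform state, independent of $U$, then gives $I_2(P)\le\frac12\Pr(X_1=0)\le1/4$. In contrast, $X_1\equiv0$ and a uniform $X_2$ give $\lambda_2(P)=1>\Lambda$ and $I_2(P)=1/2$. By Theorem~\ref{theo:main}, $(0,1/2)\in\opC$.

\subsection*{Example~\ref{ex:threshold}}
The rule $S=(A,\tx_A)$ is an $A$-symmetrizer, as it produces the output $\{\bx,\tbx\}$. It is the only one. Indeed, the output always contains the input, so any state $(A',a)$ in the support of $J(\cdot|\tx_A)$ must turn $\bx$ into $\tbx$ whenever $\bx\ne\tbx$ and $x_{\cA}=\tx_{\cA}$. Taking $\bx$ to differ from $\tbx$ throughout $A$ gives $A'\supseteq A$ and $a_A=\tx_A$, and varying $x_{\cA}$ gives $A'=A$. Therefore
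\begin{align}
\tL_1(P)=\Pr(X_1=1)\,,\qquad\tL_2(P)=1\,,\qquad\tL_{12}(P)=\Pr(X_1=0)\,.
\end{align}
This gives the stated thresholds. For $\Lambda=3/4$, no $P$ has all three costs at least $\Lambda$.

Let $\Lambda=1/2$, and let $P$ have uniform inputs, so that $\lambda_{12}(P)=\Lambda$. In every state, the output is a singleton with positive probability, and a singleton identifies the input. Thus $I_q(X_1;Y|X_2)>0$ for every $q$, and $I_{12}(P)\ge I_1(P)>0$. So the printed region contains points with $R_1>0$.

Now consider any code. If $X_1^n$ has Hamming weight at most $n/2$ with probability at least $1/2$, let $A=\{1\}$ and let $G$ be this event. Otherwise, let $A=\{1,2\}$ and let $G$ be the event that the weight of $X_1^n$ exceeds $n/2$. In both cases $\pi\ge1/2$, and the last term of (\ref{eq:attack}) vanishes. With $k=1$, that inequality reads $\eps_n\ge\frac18-\frac{1}{2\dM_1}$. Hence no positive $R_1$ is achievable.
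\qed

\end{document}
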